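# The equivariant degree forces global branches of periodic orbits exactly for abelian symmetry groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gołębiewska, Rybicki and Stefaniak proved that, in an $S^1$-symmetric Newtonian system, a global continuum of periodic solutions bifurcates at every resonant period from an equilibrium of nonzero equivariant gradient degree. We show that this statement holds for a compact Lie group if and only if the group is abelian. For abelian groups we prove it for critical orbits, with fewer hypotheses and a stronger conclusion. For every nonabelian group we construct a smooth counterexample. We also prove a bifurcation criterion valid for all compact Lie groups, and a Hamiltonian version.

## 1. Introduction

Let a compact Lie group $\Gamma$ act orthogonally on $\mathbb R^d$. Let $\Omega\subset\mathbb R^d$ be open and invariant, and let $U\in C^2(\Omega)$ be invariant. A *solution* is a pair $(u,\lambda)\in C(\mathbb R/2\pi\mathbb Z,\Omega)\times(0,\infty)$ satisfying
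$$\ddot u=-\lambda^2\nabla U(u).\tag{1}$$
Let $\mathcal S$ be the closure of the set of nonstationary solutions.

Fix a critical point $u_0$ whose orbit $\Gamma u_0$ is isolated in the critical set of $U$. Let $\mathcal C(u_0,\lambda_0)$ be the component of $(u_0,\lambda_0)$ in $\mathcal S\cup(\Gamma u_0\times\{\lambda_0\})$. If it contains a nonstationary solution, it is a component of $\mathcal S$. Put
$$\Lambda=\{n/\beta:\ n\in\mathbb N,\ \beta>0,\ \beta^2\in\operatorname{spec}U''(u_0)\},\qquad \mathbb N=\{1,2,\dots\}.$$

Let $\Sigma$ be the stabilizer of $u_0$, and let $N=(T_{u_0}\Gamma u_0)^\perp$. The *slice index* $a$ is the $\Sigma$-equivariant gradient degree of $-\nabla(U|_{u_0+N})$ at $u_0$. It lies in the Euler ring $\mathcal U(\Sigma)$; see Section 2. Its restriction to a closed subgroup $K$ is written $a_K$. For the trivial subgroup we obtain the Brouwer index $a_1\in\mathbb Z$.

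### Previous results

* Dancer and Rybicki [DR] proved global bifurcation, without symmetry, when $a_1\ne0$.
* Gołębiewska, Rybicki and Stefaniak [GRS, Theorem 3.1] assume $\Gamma=S^1$, a finite critical set, polynomial growth and $a\neq0$. They prove that, for $\lambda_0\in\Lambda$, the set $\mathcal C(u_0,\lambda_0)$ is noncompact or contains another stationary solution, possibly of the form $(u_0,\lambda_1)$. When $u_0$ is the only critical point, they obtain noncompactness under additional conditions on the coefficients of $a$ [GRS, Theorem 4.8]. They leave open general compact Lie groups, Hamiltonian systems, and critical orbits.
* For critical orbits, Strzelecki [Str] obtained connected families in Hamiltonian systems when $\Sigma$ is trivial and $a_1\ne0$. Periodic solutions accumulating on nondegenerate or minimal orbits were found in [KPR, GKRS] when $\Sigma$ is a torus or a finite cyclic group.

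Related work includes the degree theory of Ize and Vignoli for abelian groups [IV], and the results on elliptic systems in [GKS, Ste].

### New results

A *resonant mode* at $\lambda_0$ is a complex line
$$\ell\subset\ker(U''(u_0)-\beta^2)\otimes\mathbb C,\qquad \beta>0,\quad \lambda_0\beta\in\mathbb N .$$
Its symmetry group is $\Sigma_\ell=\{\gamma\in\Sigma:\gamma\ell=\ell\}$.

Following [PRS1], call $u_0$ *admissible* if closed subgroups of $\Sigma\times S^1$ that are conjugate in $\Gamma\times S^1$ are already conjugate in $\Sigma\times S^1$. This holds if $\Gamma$ is abelian, if $u_0$ is fixed by $\Gamma$, or if $\Sigma$ is trivial.

**Theorem A.** *Let $\Gamma$ be any compact Lie group. Suppose that $a_{\Sigma_\ell}\ne0$ for some resonant mode $\ell$ at $\lambda_0$.*

1. *The set $\mathcal C(u_0,\lambda_0)$ contains nonstationary solutions.*
2. *If $u_0$ is admissible, or if $a_1\neq0$, then $\mathcal C(u_0,\lambda_0)$ is noncompact or contains a stationary solution $(u_1,\lambda_1)$ with $u_1\notin\Gamma u_0$.*

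The condition $a_1\neq0$ implies the hypothesis at every $\lambda_0\in\Lambda$. So Theorem A gives global branches from all nondegenerate orbits and all isolated minimal orbits, whatever their stabilizers.

The hypothesis cannot be weakened to $a\neq0$.

**Theorem B.** *For every nonabelian compact Lie group $\Gamma$ there are an orthogonal representation $\mathbb R^d$ and an invariant $U\in C^\infty(\mathbb R^d)$ such that:*

* *$0$ is the only critical point, and $|\nabla U(u)|\le C(1+|u|^3)$;*
* *$\deg_\Gamma(-\nabla U,\{0\})\neq0$ and $1\in\Lambda$;*
* *$\mathcal C(0,1)=\{(0,1)\}$.*

**Corollary.** *The following are equivalent for a compact Lie group $\Gamma$.*

1. *$\Gamma$ is abelian.*
2. *For every invariant $C^2$ potential, every isolated critical orbit with $\deg_\Gamma(-\nabla U,\Gamma u_0)\ne0$, and every $\lambda_0\in\Lambda$, the set $\mathcal C(u_0,\lambda_0)$ is noncompact or contains an equilibrium outside $\Gamma u_0$.*

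*Proof.* If $\Gamma$ is abelian, some resonant mode has $\Sigma_\ell=\Sigma$. Also $a\neq0$ by (D4) below, so Theorem A applies. The converse is Theorem B. ∎

Even for $\Gamma=S^1$ this strengthens [GRS, Theorem 3.1]. The finiteness and growth assumptions disappear, circles of equilibria are allowed, and a compact continuum must reach a *different* critical orbit. In particular, the coefficient conditions in [GRS, Theorem 4.8] are unnecessary.

Theorem A is deduced from a result on Hamiltonian systems, Theorem C in Section 3.

## 2. The equivariant gradient degree

Let $G$ be a compact Lie group. The Euler ring $\mathcal U(G)$ is the free abelian group with basis $[G/H]$, indexed by conjugacy classes of closed subgroups [tD].

A finite $G$-CW complex $Y$, for example a compact smooth $G$-manifold, has a class $[Y]$, the alternating sum of its equivariant cells. The product is $[Y][Y']=[Y\times Y']$. Restriction along a group homomorphism is a ring homomorphism. Induction sends $[H/L]$ to $[G/L]$, and
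$$[G/H]\,x=\operatorname{ind}_H^G\operatorname{res}_H x .\tag{2}$$

For an orthogonal representation $X$ with unit sphere $S(X)$, put $D(X)=1-[S(X)]$. Then $D(X\oplus X')=D(X)D(X')$, and $D(X)$ is invertible [GR1, Theorem 2.1].

Let $\varphi$ be an invariant $C^2$ function on an open invariant subset of a finite-dimensional representation. Let $Z$ be a compact invariant set that is open in the critical set of $\varphi$. Gęba's degree $\deg_G(\nabla\varphi,Z)\in\mathcal U(G)$ has the following properties.

* **(D1)** It is additive over disjoint unions. Suppose that $\nabla\varphi_t$ is a continuous family over a compact interval, and that $Z$ is compact, invariant and open in its zero set. Then $\deg_G(\nabla\varphi_t,Z_t)$ is independent of $t$ [G, Ry].
* **(D2)** It is multiplicative for products of gradient maps [GR2].
* **(D3)** For an isolated critical orbit or a nondegenerate critical manifold, it is the equivariant Euler characteristic of the Conley index for $-\nabla\varphi$ [G, GR2]. Hence the index of an isolated critical point is compatible with restriction. A nondegenerate critical manifold contributes the class of its negative disc bundle minus that of its negative sphere bundle. In particular, a nondegenerate quadratic form with negative space $X$ contributes $D(X)$.
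* **(D4)** The degree of an isolated critical orbit $Gx$ is $\operatorname{ind}_{G_x}^G$ of the degree at $x$ on the normal slice. This follows from (D3) and the slice formula for the Conley index [PRS2]; see also [GKS].

## 3. Hamiltonian systems and the proof of Theorem A

Let $\Gamma$ act orthogonally on $\mathbb R^{2d}$, commuting with $J(u,y)=(-y,u)$. Let $h$ be an invariant $C^2$ function on an open invariant set, with an isolated critical orbit $\Gamma x_0$. Consider
$$\dot x=\lambda J\nabla h(x).\tag{3}$$
Define $\Sigma$, $N$, $a$, $\mathcal S$ and $\mathcal C(x_0,\lambda_0)$ as before, with $h$ in place of $U$.

For $\beta>0$, let $\mathcal E(\beta)$ be the negative spectral subspace of the Hermitian matrix $-i\beta J-h''(x_0)$. Define the virtual complex $\Sigma$-representation
$$\mathcal V(\beta)=\mathcal E(\beta-0)-\mathcal E(\beta+0).$$
It vanishes unless $i\beta$ is an eigenvalue of $Jh''(x_0)$.

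Call $H\le\Sigma$ *leading* if, for some closed $K$ with $H\le K\le\Sigma$, the class of $H$ is maximal among the classes with nonzero coefficient in $a_K$. Every $K$ with $a_K\ne0$ contains a leading subgroup. For a continuous character $\varphi:H\to S^1$, write $\langle R,\varphi\rangle$ for its multiplicity in $R|_H$.

**Theorem C.** *Suppose that $\mathcal C=\mathcal C(x_0,\lambda_0)$ is compact and that its stationary points lie in $\Gamma x_0\times(0,\infty)$. Then the set $\Lambda_*$ of their parameter values is finite. Put*
$$R_n=\sum_{\mu\in\Lambda_*}\mathcal V(n/\mu).$$
*For every $n\ge1$:*

1. *$a_1\dim R_n=0$.*
2. *If $x_0$ is admissible, or if $\mathcal C$ contains only stationary solutions, then $\langle R_n,\varphi\rangle=0$ for every character $\varphi$ of every leading subgroup.*

For example, suppose that $\Gamma$ is abelian, $a\neq0$, and $\dim\mathcal V(n/\lambda_0)\ne0$ for some $n$. Then $\mathcal C$ is noncompact or contains a stationary solution outside $\Gamma x_0\times\{\lambda_0\}$.

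### 3.1. An algebraic lemma

Put $G=\Gamma\times S^1$ and $G_0=\Sigma\times S^1$. Let $\operatorname{pr}$ be the projection to the first factor, and use it to regard $a$ as an element of $\mathcal U(G_0)$. Let $\mathbb C_n$ be the $S^1$-representation of weight $n$. The subgroups $L_{\varphi,n}$ below are the twisted subgroups of [BKS].

**Lemma 1.** *Let $X_\mu^\pm$ be finitely many unitary $G_0$-representations with positive $S^1$-weights. Write*
$$\Delta=\sum_\mu\big(D(X_\mu^+)-D(X_\mu^-)\big),\qquad \sum_\mu(X_\mu^+-X_\mu^-)=\sum_{n\ge1}R_n\otimes\mathbb C_n .$$

*(a) If $\operatorname{ind}_{G_0}^G(a\Delta)=0$, then $a_1\dim R_n=0$ for all $n$.*

*(b) If $a\Delta=0$, then $\langle R_n,\varphi\rangle=0$ for all $n$ and all characters $\varphi$ of leading subgroups.*

*Proof.* (a) Define an additive map $e_n:\mathcal U(G_0)\to\mathbb Z$ by $e_n[Y]=\chi(Y^{\mathbb Z_n}/S^1)$. Then $e_n[G_0/L]$ equals $\chi(\Sigma/\operatorname{pr}L)$ if $\mathbb Z_n\le L$, and is $0$ otherwise.

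By the Hopf–Samelson formula, $\chi(\Sigma/H)$ is $0$ if $\operatorname{rank}H<\operatorname{rank}\Sigma$, and equals $w(\Sigma)/w(H)$ otherwise. Here $w(H)=|N_H(T)/T|$ for a maximal torus $T$ of $H$. Thus $e_n[G_0/L]$ depends only on the $G$-conjugacy class of $L$. Hence $e_n$ vanishes on the kernel of induction.

The weighted projective space $S(X^{\mathbb Z_n})/S^1$ has Euler characteristic $\dim_{\mathbb C}X^{\mathbb Z_n}$. Therefore $e_n(aD(X))=a_1(1-\dim_{\mathbb C} X^{\mathbb Z_n})$, and
$$0=e_n(a\Delta)=-a_1\sum_{k\ge1}\dim R_{kn}.$$
Downward induction on $n$ proves (a).

(b) Let the class of $H$ be maximal in $a_K$, with coefficient $c\ne0$. The basis elements of $\mathcal U(H\times S^1)$ indexed by subgroups $L$ with $\operatorname{pr}L\ne H$ span an ideal $\mathcal I$. We compute $D$ modulo $\mathcal I$.

Consider an irreducible representation $X=\varrho\otimes\mathbb C_n$ of $H\times S^1$, with $n\geq1$. If $\dim\varrho\ge2$, the isotropy group of a nonzero vector projects into the stabilizer of a line, which is a proper subgroup of $H$. So $D(X)\equiv1$.

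If $\varrho=\varphi$ is a character, then $D(X)=1-t_{\varphi,n}$, where
$$t_{\varphi,n}=[(H\times S^1)/L_{\varphi,n}],\qquad L_{\varphi,n}=\{(\gamma,\zeta):\varphi(\gamma)\zeta^n=1\}.$$

A product $t_{\varphi,n}t_{\varphi',n'}$ is the class of a two-torus on which $H\times S^1$ acts by translations. If the action is transitive, the isotropy group has dimension $\dim H-1$, so the class lies in $\mathcal I$. Otherwise there is one orbit type and the orbit space is a circle, so the class is zero. Multiplicativity of $D$ now gives
$$\operatorname{res}_{H\times S^1}\Delta\equiv-\sum_{\varphi,n}\langle R_n,\varphi\rangle\,t_{\varphi,n}\pmod{\mathcal I}.$$

Expand $\operatorname{res}_{K\times S^1}(a\Delta)$ using (2). A term $[K/H']$ of $a_K$ contributes only subgroups whose projections are subconjugate to $H'$. By maximality, only $[K/H]$ contributes to the class of $L_{\varphi,n}$. Elements of $\mathcal I$ do not contribute to this class.

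The groups $L_{\varphi,n}$ and $L_{\varphi',n'}$ are conjugate in $K\times S^1$ exactly when $n=n'$ and $\varphi'$ lies in the finite orbit $N_K(H)\varphi$. Multiplicities in $R_n$ are constant on this orbit, since $R_n$ is a virtual representation of $K$. The coefficient of the class of $L_{\varphi,n}$ is therefore
$$-c\,|N_K(H)\varphi|\,\langle R_n,\varphi\rangle .$$
It must vanish. ∎

### 3.2. Proof of Theorem C

We follow the scheme of Rabinowitz [Ra]. The group $G$ acts on loops by symmetries and time shifts.

**Isolation.** Call $\lambda$ *resonant* if $in/\lambda\in\operatorname{spec}Jh''(x_0)$ for some $n\geq1$. The resonant values form a closed discrete set.

Suppose that nonstationary solutions $(x_k,\lambda_k)$ converge to $(x_0,\lambda)$. A subsequence of $\dot x_k/\|\dot x_k\|_\infty$ converges to a nonzero periodic solution of $\dot y=\lambda Jh''(x_0)y$ with mean zero. Hence $\lambda$ is resonant.

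It follows that $\Lambda_*$ is finite. It also follows that $\Gamma x_0\times\Lambda_*$ is open among the stationary points of $\mathcal S'=\mathcal S\cup(\Gamma x_0\times\{\lambda_0\})$.

By Arzelà–Ascoli, $\mathcal S'$ is locally compact. A compact component of a locally compact metric space has arbitrarily small compact open neighbourhoods. Saturating one under $G$, we obtain a compact, open, invariant set $\mathcal K\subset\mathcal S'$ that contains $\mathcal C$ and whose stationary points are exactly $\Gamma x_0\times\Lambda_*$.

**Reduction.** Multiply $h$ by a compactly supported invariant cutoff that equals $1$ near all values of the loops in $\mathcal K$. This changes no solutions near $\mathcal K$ or near $\Gamma x_0\times(0,\infty)$. We may thus assume $\|h''\|\le c$ on $\mathbb R^{2d}$. Choose $b$ larger than all parameters in $\mathcal K$, and an integer $m>2bc$.

Put $A=-J\,d/dt$, so that (3) reads $Ax=\lambda\nabla h(x)$. Let $E=\mathbb R^{2d}\oplus E_+$ be the space of trigonometric polynomials of degree at most $m$, where $E_+$ is the mean-zero part. Let $\Pi$ be the $L^2$-projection onto $E$.

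We use the Amann–Zehnder reduction [AZ]. For $\xi\in E$ and $\lambda\le b$, the contraction principle gives a unique $\eta\in E^\perp$ with
$$\eta=\lambda A^{-1}(1-\Pi)\nabla h(\xi+\eta).$$
The reduced action is a $G$-invariant $C^2$ function $\Phi_\lambda$ on $E$, with
$$\nabla\Phi_\lambda(\xi)=A\xi-\lambda\Pi\nabla h(\xi+\eta).$$
The zero set of this family is equivariantly homeomorphic to the set of solutions with $\lambda\le b$. We identify the two sets.

At constant loops, $\eta$ and $D_\xi\eta$ vanish, because the linearization preserves Fourier modes. With the normalized $L^2$ product, $\Phi_\lambda=-\lambda h$ on constants, and $\Phi_\lambda''(x_0)=A-\lambda h''(x_0)$.

**The local index.** Let $\lambda$ be nonresonant. Then $B_\lambda=\Phi_\lambda''(x_0)|_{E_+}$ is invertible. Writing the $n$-th mode as $\operatorname{Re}(\zeta e^{int})$ with $\zeta\in\mathbb C^{2d}$, we see that its negative space is
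$$X_\lambda=\bigoplus_{n=1}^m\mathcal E(n/\lambda)\otimes\mathbb C_n .$$

The normal slice in $E$ consists of the points $x_0+y+z$ with small $y\in N$ and $z\in E_+$. Since $\nabla_z\Phi_\lambda=0$ when $z=0$, we have
$$\nabla_z\Phi_\lambda=B_\lambda z+o(|z|)\qquad\text{as }(y,z)\to0.$$
Consider the linear homotopy on the slice from $\Phi_\lambda$ to $-\lambda h(x_0+y)+\frac12\langle B_\lambda z,z\rangle$. Its critical points near the origin have $z=0$, and then $y=0$. So the index on the slice is $aD(X_\lambda)$. By (D4),
$$i(\lambda):=\deg_G(\nabla\Phi_\lambda,\Gamma x_0)=\operatorname{ind}_{G_0}^G\big(aD(X_\lambda)\big).$$

**Summation.** For $\lambda\notin\Lambda_*$ put $k(\lambda)=\deg_G(\nabla\Phi_\lambda,\mathcal K_\lambda)$. By (D1), $k$ is locally constant. It vanishes near $0$ and near $b$.

Fix $\mu\in\Lambda_*$ and a small $\varepsilon>0$. Over $[\mu-\varepsilon,\mu+\varepsilon]$, the union of $\mathcal K$ and $\Gamma x_0\times(0,\infty)$ is compact and open in the zero set. Indeed, in this interval nonstationary solutions can accumulate on $\Gamma x_0$ only at $\mu$, and there they belong to $\mathcal K$. Hence $k+i$ takes the same value at $\mu\pm\varepsilon$. Summing over $\mu$ gives
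$$\operatorname{ind}_{G_0}^G(a\Delta)=0,\qquad \Delta=\sum_{\mu\in\Lambda_*}\big(D(X_{\mu+\varepsilon})-D(X_{\mu-\varepsilon})\big).$$

Moreover $\sum_\mu(X_{\mu+\varepsilon}-X_{\mu-\varepsilon})=\sum_nR_n\otimes\mathbb C_n$, since $\mathcal V(n/\mu)=0$ for $n>m$. Lemma 1(a) proves assertion 1.

If $x_0$ is admissible, induction is injective, so $a\Delta=0$.

If $\mathcal C$ contains only stationary solutions, then $\mathcal C\subset\Gamma x_0\times\{\lambda_0\}$. We can then shrink $\mathcal K$ into a tubular neighbourhood of this orbit. The critical points of $\Phi_\lambda$ restricted to the slice are exactly the critical points of $\Phi_\lambda$ that lie in the slice. Repeating the summation on the slice, with the group $G_0$, gives $a\Delta=0$ again.

In both cases Lemma 1(b) proves assertion 2. ∎

### 3.3. Proof of Theorem A

Take $h(u,y)=U(u)+\frac12|y|^2$ and $x_0=(u_0,0)$. The substitution $y=-\dot u/\lambda$ is a homeomorphism between the solution sets of (1) and (3), because uniform convergence of solutions of (1) implies $C^2$ convergence.

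The slice index of $h$ is $aD(\mathbb R^d)$. Since $D(\mathbb R^d)$ is invertible, this index and $a$ restrict to zero on the same subgroups. So $\Sigma_\ell$ contains a subgroup $H$ that is leading for $h$. Next,
$$-i\beta J-h''(x_0)=\begin{pmatrix}-U''(u_0)&i\beta\\-i\beta&-1\end{pmatrix}$$
is equivariantly congruent to $\operatorname{diag}(\beta^2-U''(u_0),-1)$. Thus
$$\mathcal V(\beta)=\ker(U''(u_0)-\beta^2)\otimes\mathbb C .$$

If assertion 1 fails, then $\mathcal C\subset\Gamma x_0\times\{\lambda_0\}$, by the isolation step above. So if either assertion fails, Theorem C applies.

Let $\beta$ be the frequency of $\ell$, and put $n=\lambda_0\beta$. Then $R_n$ is an actual representation containing the $H$-invariant line $\ell$. Hence $\dim R_n>0$, and $\langle R_n,\varphi\rangle>0$ for the character $\varphi$ by which $H$ acts on $\ell$. In each case this contradicts Theorem C. ∎

## 4. Proof of Theorem B

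We couple an oscillator $v$ to nearly constant variables $z=(w,q)$, where $q$ records the average of $vv^T$. We then build a sequence of hypersurfaces, accumulating at $z=0$, that the averages of periodic solutions cannot cross.

Variational bifurcation without connected branches goes back to Böhme [B]; see also [T]. Here we must produce it in a Newtonian system while keeping the equivariant degree nonzero.

### 4.1. Two lemmas

**Lemma 2.** *A nonabelian compact Lie group $\Gamma$ has a finite subgroup $F$ and a unitary representation $V\ne0$ that contains no $F$-invariant complex line.*

*Proof.* First let $K$ be a compact Lie group whose identity component $T$ is a torus, possibly trivial. The extension class in $H^2(K/T,T)$ is killed by $|K/T|$, so it comes from the $|K/T|$-torsion subgroup of $T$. Hence some finite subgroup $F_0$ meets every component of $K$. The finite groups $F_0\cdot\{t\in T:t^{n!}=1\}$ increase and have dense union.

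By compactness of projective space, a representation with no $K$-invariant line has no invariant line for one of these finite groups. If the identity component of $\Gamma$ is a torus, apply this to an irreducible representation of dimension at least two.

Otherwise write $[\mathfrak g,\mathfrak g]=\bigoplus\mathfrak s_i\neq0$ as a sum of simple ideals, where $\mathfrak g$ is the Lie algebra of $\Gamma$. Let $V$ be its complexification, and let $S_i$ be the corresponding commuting compact subgroups. It suffices to find finite groups $F_i\le S_i$ with no invariant line in $\mathfrak s_i\otimes\mathbb C$, and to take their product.

In rank one, take the preimage of the tetrahedral subgroup of $SO(3)$. In higher rank, apply the first part of the proof to the normalizer of a maximal torus. A line invariant under this normalizer would be a root space or lie in the Cartan subalgebra. But the Weyl group moves every root, and it acts irreducibly on the complexified Cartan subalgebra. ∎

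The next lemma is an elementary equivariant instance of the idea of holonomic approximation [EM].

**Lemma 3.** *Let $O$ be an open invariant subset of an orthogonal $\Gamma$-representation $X$. Let $\mu$ be a continuous invariant one-form, compactly supported in $O$, that vanishes on vectors tangent to orbits. For every $\varepsilon>0$ there are smooth invariant functions $\phi,\psi,\tau$ on $X$, with $\phi$ and $\psi$ compactly supported in $O$, such that*
$$|\tau|<\varepsilon,\qquad |d\psi-\phi\,d\tau-\mu|<\varepsilon .$$

*Proof.* At any point $x$, the covector $\mu_x$ defines a $\Gamma_x$-invariant linear function on the normal slice. By the slice theorem, $\mu_x=db_x$ for some smooth invariant function $b$. Using an invariant partition of unity, we can therefore approximate $\mu$ uniformly by a finite sum $\sum e_i\,db_i$. Here $e_i$ and $b_i$ are smooth and invariant, and each $e_i$ is compactly supported in $O$.

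Start from $\phi=\psi=\tau=0$ and add the terms one at a time. To add $e\,db$, put
$$\tau'=\tau+\frac cn\sin nb,\qquad \phi'=\phi-\frac{2e}{c}\cos nb,\qquad \psi'=\psi+\frac{c\phi}{n}\sin nb-\frac{e}{2n}\sin 2nb .$$
Direct computation gives
$$d\psi'-\phi'd\tau'=d\psi-\phi\,d\tau+e\,db+\frac{2e\cos nb}{c}\,d\tau+\frac{c\sin nb}{n}\,d\phi-\frac{\sin2nb}{2n}\,de .$$
Take $n=c^2$ and let $c\to\infty$. Then $\tau'-\tau$ and the last three terms tend to zero uniformly. ∎

### 4.2. Construction of the potential

Take $F$ and $V$ from Lemma 2. Regard $V$ as a real Euclidean space with complex structure $I$. Let $B$ be the space of real symmetric operators on $V$, with the trace inner product and the conjugation action. Put
$$Q=\{q\in B:\ q\ge0,\ \operatorname{rank}q\le2,\ \tfrac12\le\operatorname{tr}q\le\tfrac32\}.$$
This set is compact and invariant. For $q\in B$, the commutator $[I,q]$ is symmetric and traceless.

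**Step 1: a manifold and a one-form.** Let $R$ be a sum of copies of the reduced regular representation $\{x\in\mathbb R[F]:\sum x_\gamma=0\}$. Take enough copies that there is an $F$-equivariant linear map $\xi:B\to R$ with kernel $B^F$. Let $\mathbb T$ be the quotient of $R$ by its integer lattice, and put
$$M=\Gamma\times_F\mathbb T.$$
Since $R^F=0$, the group $\mathbb T^F$ is finite. The coefficient of $[\Gamma/F]$ in $[M]$ is $|\mathbb T^F|$. Hence $[M]\neq0$.

The map $(\gamma,\theta,q')\mapsto([\gamma,\theta],\gamma\cdot q')$ identifies $(\Gamma\times\mathbb T\times B)/F$ with $M\times B$. The form
$$\langle\xi(q'),d\theta\rangle+\langle[I,q'],dq'\rangle$$
descends to an invariant one-form $\omega$ on $M\times B$ that vanishes on vectors tangent to $\Gamma$-orbits. It has the following property.

$(*)$ *At each $(x,q)\in M\times Q$, the form $\omega$ is nonzero on $T_xM\times\mathbb R[I,q]$.*

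Otherwise $\xi(q')=0$ and $[I,q']=0$ for some $q'\in Q$. The range of $q'$ would then be an $F$-invariant complex line.

**Step 2: a critical point of index $-[M]$.** By the Mostow–Palais theorem, $M$ embeds equivariantly in an orthogonal representation $W'$. For small $\epsilon>0$, choose a smooth invariant function $k$ on $W'$ such that:

* $k(y)=\operatorname{dist}(y,M)^2-\epsilon^2$ on the $2\epsilon$-tube around $M$;
* $k>0$ outside that tube;
* $k(y)=|y|^4-1$ for large $|y|$.

On $W=W'\oplus\mathbb R$, with points $w=(y,s)$, define
$$f_0(y,s)=\begin{cases}s^4k(y/s),&s>0,\\ |y|^4-s^4,&s\le0.\end{cases}$$
This function is invariant, smooth away from $0$, and positively homogeneous of degree four. In particular it is $C^3$.

For $s>0$, use the coordinates $x=y/s$ and $s$. For a constant $c\ge0$,
$$df_0+c\,ds=s^4dk+(4s^3k(x)+c)\,ds .$$
Together with the formula for $s\le0$, this shows:

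$(**)$ *For $c=0$, the form $df_0+c\,ds$ vanishes only at $0$. For $c>0$, it vanishes exactly where $4\epsilon^2s^3=c$ and $y/s\in M$.*

For $c>0$, the critical set of $f_0+cs$ is thus a nondegenerate copy of $M$. Its negative bundle is a trivial line bundle, spanned by $\partial_s$. By (D1) and (D3),
$$\deg_\Gamma(\nabla f_0,\{0\})=-[M]\neq0.$$

**Step 3: one barrier.** For a one-form $\alpha$ on $W\times B$, put
$$Y_\alpha(w,q)=\big(\alpha|_{W\times0},\ \alpha(0,[I,q])\big)\in W^*\times\mathbb R .$$

Choose a smooth invariant $\nu\ge0$ on $W$, supported in $\{|w|<1\}$, with $\nu(0)>0$. By $(**)$, the zeros of $df_0+\nu\,ds$ form a compact subset of
$$O_0=\{|w|<1,\ s>0,\ k(y/s)<0\}.$$
Choose a smooth invariant $\eta\geq0$, compactly supported in $O_0$ and positive on those zeros. Choose a smooth invariant $\zeta$ on $B$, compactly supported in $\{\frac14<\operatorname{tr}q<2\}$ and equal to $1$ on $Q$.

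Let $\pi:O_0\times B\to M\times B$ replace $w$ by the point of $M$ nearest to $y/s$. Define
$$\alpha=df_0+\zeta(q)\big(\nu(w)\,ds+\eta(w)\,\pi^*\omega\big).$$
Then $Y_\alpha\ne0$ on $W\times Q$, as the following three cases show.

* Where $\eta=0$, we have $df_0+\nu\,ds\neq0$.
* Where $\eta>0$ and $x=y/s\notin M$, move $x$ radially in its normal fibre, keeping $s$ and $q$ fixed. On this vector $ds$ and $\pi^*\omega$ vanish, while $df_0$ does not.
* Where $\eta>0$ and $x\in M$, both $df_0$ and $ds$ vanish on $T_xM\times\mathbb R[I,q]$, and $(*)$ applies.

Apply Lemma 3 to $\mu=\alpha-df_0$ on $O=\{|w|<1,\ \frac14<\operatorname{tr}q<2\}$, with $\varepsilon<\frac12$. Put
$$\sigma=\operatorname{tr}q-1-\tau,\qquad P=\psi+\phi\sigma .$$
The function $P$ is smooth, invariant and compactly supported in $O$. On $\{\sigma=0\}$,
$$dP=d\psi-\phi\,d\tau+\phi\,d(\operatorname{tr}q),$$
and $Y_{d(\operatorname{tr}q)}=0$. So, for small $\varepsilon$, the map $Y:=Y_{d(f_0+P)}$ has no zero on the compact set
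$$\Xi=\{(w,q)\in W\times Q:\ |w|\le\tfrac32,\ \sigma(w,q)=0\}.$$
Fix $\delta\in(0,\frac12)$ so small that $|q|\le\delta$ implies $|\operatorname{tr}q|<\frac14$, and
$$\langle Y(z),Y(z_*)\rangle\ge\delta\qquad\text{whenever } z_*\in\Xi,\ |z-z_*|\le\delta.\tag{4}$$

**Step 4: barriers at infinitely many scales.** For $j\geq2$ put $r_j=(j!)^{-2}$ and $c_j=r_j^{\,j}$. Let $\vartheta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. Define
$$\rho(r)=\sum_{j\ge2}(c_j-c_{j+1})\,\vartheta(jr/r_j),\qquad f(w)=\rho(|w|)f_0(w),$$
$$g(z)=f(w)+\sum_{j\ge j_0}c_jr_j^4\,P(z/r_j),\qquad z=(w,q).$$
The series for $f$ and $g$ converge locally in every $C^l$ norm. So $f$ and $g$ are smooth, $g$ is flat at $0$, and $\nabla(g-f)=0$ on $W\times0$. Choose $j_0\ge2$ so large that $|\nabla_qg|<\frac12$ everywhere.

For $t\in[0,1]$, the function $\rho_t=1-t+t\rho$ is positive and nondecreasing on $(0,\infty)$. The radial derivative of $\rho_t(|w|)f_0(w)$ is $(\rho_t'+4\rho_t/|w|)f_0$. At a nonzero critical point we would thus have $f_0=0$, and then $df_0=0$, contrary to $(**)$. Hence $0$ is the only critical point of $f$, and its index is $-[M]$.

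The intervals $(r_j/4,2r_j)$ are pairwise disjoint. We have $\rho=c_j$ on $[r_j/j,2r_j]$, and $\rho+r\rho'\le Cc_j$ on $[0,2r_j]$. Therefore the functions $g_j(z)=g(r_jz)/(c_jr_j^4)$ satisfy
$$\nabla g_j-\nabla(f_0+P)=O(j^{-3})\quad\text{uniformly on }\{|w|<2,\ \tfrac14<\operatorname{tr}q<2\}.\tag{5}$$

**Step 5: the potential.** On $V\oplus B\oplus W\oplus B$ define
$$U(v,p,w,q)=\tfrac12|v|^2+\kappa\langle p,\,vv^T-q\rangle-g(w,q),$$
where $\kappa\in(0,1)$ is fixed below. This potential is smooth and invariant, and it satisfies the growth bound. The positive eigenvalues of $U''(0)$ are $1$ and $\kappa$, so $1\in\Lambda$.

For $t\in[0,1]$ consider
$$U_t=\tfrac12|v|^2+\kappa\langle p,\,t\,vv^T-q\rangle-f-t(g-f).$$
At a critical point, $\kappa|p|=t|\nabla_qg|<\frac12$ and $v+2t\kappa pv=0$. So $v=0$. It follows that $q=0$, and then $p=0$ and $w=0$.

Thus $0$ is the only critical point of every $U_t$. The function $-U_0$ is the sum of $f(w)$ and a nondegenerate quadratic form in $(v,p,q)$. By (D1)–(D3), $\deg_\Gamma(-\nabla U,\{0\})$ is $-[M]$ times an invertible element. It is therefore nonzero.

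### 4.3. No continuum bifurcates

With $z=(w,q)$, system (1) reads
$$\ddot v=-\lambda^2(v+2\kappa pv),\qquad \ddot p=-\lambda^2\kappa(vv^T-q),\qquad \ddot z=\lambda^2\big(\nabla g(z)+(0,\kappa p)\big).$$
A bar denotes the time average, $\|\cdot\|$ the supremum norm, and $\operatorname{osc}$ the diameter of the range.

**Exact identities.** Every solution satisfies
$$\bar q=\overline{vv^T},\qquad \int_0^{2\pi}Y_{dg}(z(t))\,dt=0.\tag{6}$$
The first identity, and the $W^*$-component of the second, follow by averaging the equations for $p$ and $w$.

For the remaining component, consider the skew-symmetric operator
$$\mathcal J(v,p,w,q)=(Iv,[I,p],0,[I,q]).$$
Its flow preserves $U+g$. Hence
$$\frac d{dt}\langle\dot u,\mathcal Ju\rangle=-\lambda^2dU(\mathcal Ju)=\lambda^2\,dg(0,[I,q]).$$
Integrating over a period completes the proof of (6).

**Estimates near $(0,1)$.** Every $2\pi$-periodic $C^2$ function $y$ satisfies $\operatorname{osc}y\le C\operatorname{osc}\ddot y$, with an absolute constant $C$. Since $g''(0)=0$, solutions tending to $(0,1)$ satisfy
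$$\operatorname{osc}p\le C\kappa\big(\|v\|^2+\operatorname{osc}z\big),\qquad \operatorname{osc}z\le C\kappa\operatorname{osc}p+o(1)\operatorname{osc}z,$$
again with an absolute $C$. So there are absolute constants $\kappa_0\in(0,1)$ and $C_1$ with the following property. If $\kappa\le\kappa_0$, then all solutions sufficiently close to $(0,1)$ satisfy
$$\operatorname{osc}z\le C_1\kappa^2\|v\|^2,\qquad \operatorname{osc}p\le C_1\kappa\|v\|^2.\tag{7}$$
**Fix $\kappa\le\kappa_0$ with $9C_1\kappa^2\le\delta$.**

As a solution tends to $(0,1)$, we have $\ddot v+v=o(\|v\|)$. Variation of constants gives $v=v_1\cos t+v_2\sin t+o(\|v\|)$ on $[0,2\pi]$. By (6), solutions close enough to $(0,1)$ satisfy
$$\bar q=\tfrac12(v_1v_1^T+v_2v_2^T)+o(\|v\|^2),\qquad \|v\|^2\le3\operatorname{tr}\bar q.\tag{8}$$

**Claim.** *There are a neighbourhood $\mathcal N$ of $(0,1)$ and an index $j_1$ such that $\sigma(\bar z/r_j)\neq0$ for all solutions in $\mathcal N$ and all $j\ge j_1$.*

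*Proof.* Otherwise there are solutions tending to $(0,1)$, and indices $j\to\infty$, with $\sigma(\bar z/r_j)=0$. Since $|\tau|<\frac12$,
$$\tfrac12r_j<\operatorname{tr}\bar q<\tfrac32r_j.$$
By (7) and (8), $\operatorname{osc}z\le\delta r_j/2$. In particular, $r_j/4<\operatorname{tr}q(t)<2r_j$ for all $t$.

Suppose that $|\bar w|\ge\frac32r_j$ along a subsequence. Then $|w(t)|>r_j$ for all $t$, so $g=f$ near the trajectory and $\ddot w=\lambda^2\nabla f(w)$. Since $f''(0)=0$, we get $\operatorname{osc}w\le o(1)\operatorname{osc}w$. Eventually $w$ is constant. It is then a nonzero critical point of $f$, which is impossible.

So we may assume $|\bar w|\le\frac32r_j$. By (8), a subsequence of $\bar z/r_j$ converges to a point $z_*\in\Xi$. Eventually $|z(t)/r_j-z_*|\le\delta$ for all $t$.

Rescaling multiplies each of the two components of the integral in (6) by a positive constant. Hence (4) and (5) give
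$$0=\int_0^{2\pi}\big\langle Y_{dg_j}(z(t)/r_j),\,Y(z_*)\big\rangle\,dt\ \ge\ 2\pi\delta-o(1).$$
This contradiction proves the Claim. ∎

**Conclusion.** Shrink $\mathcal N$ so that (7) holds in it and its parameter range meets $\Lambda$ only at $1$.

Suppose that $\mathcal C(0,1)$ has more than one point. It is connected and locally compact. By the boundary bumping lemma, it has a connected subset $\mathcal C'\subset\mathcal N$ that contains $(0,1)$ and another point $(u,\lambda)$.

This other point is nonstationary, because stationary points of $\mathcal S$ have parameter in $\Lambda$ (Section 3.2). By (7), its component $v$ is not identically zero. So $\operatorname{tr}\bar q>0$ by (6).

For large $j$, the continuous function $\sigma(\bar z/r_j)$ is therefore positive at $(u,\lambda)$. It is negative at $(0,1)$. Hence it vanishes somewhere on $\mathcal C'$, contradicting the Claim. Theorem B is proved. ∎

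**Remark.** The construction works for any pair $(F,V)$ as in Lemma 2, and the only resonant eigenspace at $\lambda_0=1$ is $V$. Now let $\Gamma$ be finite and let $V\ne0$ be a unitary representation. Consider potentials with an isolated, $\Gamma$-fixed critical point of nonzero degree whose only resonant eigenspace at $\lambda_0$ is $V$. Theorem A and the construction with $F=\Gamma$ show that a continuum bifurcates for all such potentials if and only if $V$ contains a $\Gamma$-invariant complex line.

## References

[AZ] H. Amann, E. Zehnder, Nontrivial solutions for a class of nonresonance problems and applications to nonlinear differential equations, *Ann. Scuola Norm. Sup. Pisa* 7 (1980), 539–603.

[B] R. Böhme, Die Lösung der Verzweigungsgleichungen für nichtlineare Eigenwertprobleme, *Math. Z.* 127 (1972), 105–126.

[BKS] Z. Balanov, W. Krawcewicz, H. Steinlein, *Applied Equivariant Degree*, AIMS, 2006.

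[DR] E. N. Dancer, S. Rybicki, A note on periodic solutions of autonomous Hamiltonian systems emanating from degenerate stationary solutions, *Differential Integral Equations* 12 (1999), 147–160.

[EM] Y. Eliashberg, N. Mishachev, *Introduction to the h-Principle*, AMS, 2002.

[G] K. Gęba, Degree for gradient equivariant maps and equivariant Conley index, in *Topological Nonlinear Analysis II*, Birkhäuser, 1997, 247–272.

[GKRS] A. Gołębiewska, M. Kowalczyk, S. Rybicki, P. Stefaniak, Periodic solutions to symmetric Newtonian systems in neighborhoods of orbits of equilibria, arXiv:2109.11245.

[GKS] A. Gołębiewska, J. Kluczenko, P. Stefaniak, Bifurcations from degenerate orbits of solutions of nonlinear elliptic systems, arXiv:2107.00408.

[GR1] A. Gołębiewska, S. Rybicki, Global bifurcations of critical orbits of $G$-invariant strongly indefinite functionals, *Nonlinear Anal.* 74 (2011), 1823–1834.

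[GR2] A. Gołębiewska, S. Rybicki, Equivariant Conley index versus degree for equivariant gradient maps, *Discrete Contin. Dyn. Syst. Ser. S* 6 (2013), 985–997.

[GRS] A. Gołębiewska, S. Rybicki, P. Stefaniak, Periodic solutions of autonomous $S^1$-symmetric Newtonian systems, arXiv:2510.16073.

[IV] J. Ize, A. Vignoli, Equivariant degree for abelian actions. Part III: orthogonal maps, *Topol. Methods Nonlinear Anal.* 13 (1999), 105–146.

[KPR] M. Kowalczyk, E. Pérez-Chavela, S. Rybicki, Symmetric Liapunov center theorem for orbit with nontrivial isotropy group, arXiv:1810.09293.

[PRS1] E. Pérez-Chavela, S. Rybicki, D. Strzelecki, Symmetric Liapunov center theorem, arXiv:1607.01143.

[PRS2] E. Pérez-Chavela, S. Rybicki, D. Strzelecki, Symmetric Liapunov center theorem for minimal orbit, arXiv:1711.03773.

[Ra] P. H. Rabinowitz, Some global results for nonlinear eigenvalue problems, *J. Funct. Anal.* 7 (1971), 487–513.

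[Ry] S. Rybicki, Degree for equivariant gradient maps, *Milan J. Math.* 73 (2005), 103–144.

[Ste] P. Stefaniak, Global bifurcation of solutions to elliptic systems with system and domain symmetries, arXiv:2510.20462.

[Str] D. Strzelecki, Periodic solutions of symmetric Hamiltonian systems, *Arch. Ration. Mech. Anal.* 237 (2020), 921–950; corrected version, arXiv:1906.02463.

[T] J. F. Toland, Path-connectedness in global bifurcation theory, arXiv:2104.04012.

[tD] T. tom Dieck, *Transformation Groups*, de Gruyter, 1987.
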